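# Barnes and Euler integrals of different dimensions: the $(\mathfrak{gl}_k,\mathfrak{gl}_n)$ identity for all $k$ and $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov and Varchenko proved that a matrix of Barnes integrals for $\mathfrak{gl}_2$ with two marked points equals, up to explicit factors, a matrix of Euler integrals of a different dimension. We prove the corresponding identity between Barnes integrals for $\mathfrak{gl}_k$ with $n$ points and Euler integrals for $\mathfrak{gl}_n$ with $k$ points, for all $k$ and $n$. The connection matrix is diagonal, and we compute it in closed form.

## 1. Introduction

### Known results

Let $l_1+l_2=m_1+m_2$, where $l_1,m_1\in\mathbb C$ and $l_2,m_2\in\mathbb Z_{\ge0}$, and let $\kappa>0$ be generic. Tarasov and Varchenko [TV1, Theorem 1] proved that certain $l_2$-dimensional Barnes integrals equal $m_2$-dimensional Euler integrals up to explicit factors. The former solve the rational qKZ equations. The latter solve the trigonometric KZ and dynamical difference equations.

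This is the case $k=n=2$ of $(\mathfrak{gl}_k,\mathfrak{gl}_n)$ duality. The duality of the *equations* is known for all $k,n$ [TV2]. Euler solutions are known in every rank [MV]. Solutions of Barnes type were constructed for $\mathfrak{gl}_2$ in [TV3], and $q$-hypergeometric solutions for vector representations of $\mathfrak{gl}_k$ in [TV4]. The identity between the *integrals* for arbitrary $k,n$ was deferred in [TV1] to a separate paper; see also the survey [T]. To my knowledge it has not appeared.

The closest later results in higher rank are the following.

- Belousov, Cherepanov, Derkachov and Khoroshkin [BCDK] proved that the Euler and Mellin–Barnes integrals for the Heckman–Opdam function of $\mathfrak{gl}_n$ agree; see also [CK]. This is a scalar identity between integrals of the same dimension $n(n-1)/2$.
- Botta and Dinkins [BD] proved mirror symmetry for the $K$-theoretic vertex functions of type A bow varieties. These are $q$-series indexed by $0$–$1$ matrices, corresponding to exterior powers. They list the degeneration to cohomology, where contour integrals are expected, as a further direction.

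### What is new

Theorem 1 gives the identity for all $k$ and $n$. As in [TV1], it concerns symmetric powers, allows one complex weight on each side, and covers every matrix entry. The two integrals have dimensions
$$\sum_{i=1}^k(i-1)l_i\qquad\text{and}\qquad\sum_{a=1}^n(a-1)m_a .$$

We use the parameter $g=-1/\kappa$. For $\operatorname{Re}g>0$ we obtain an equality of absolutely convergent integrals over explicit contours, with no genericity assumption. By continuation, the identity holds for every complex $\kappa\neq0$ that is not a positive rational number. Section 7 recovers the theorem of [TV1].

The general strategy, a common difference equation followed by a comparison of asymptotics, is that of [TV1]. We derive the difference equation directly on both sides. The normalization requires a $\mathfrak{gl}_k$ Barnes–Selberg integral, which we evaluate using the duality itself. Apart from classical facts about the gamma function, the only evaluation we quote is the loop form (13) of Selberg's integral.

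## 2. The integrals and the theorem

Throughout, $\mathrm i=\sqrt{-1}$, complex powers are principal, $\mathbf e_j$ is a unit vector, and $x^d=\prod_i x_i^{d_i}$. Superscripts on $t,s,\sigma,\nu$ are indices, called *levels*. The symbol $\operatorname{Sym}$ denotes the sum over all permutations of the integration variables within each level.

Fix $k,n\ge1$ and vectors $l=(l_1,\dots,l_k)$, $m=(m_1,\dots,m_n)$ with equal sums. The entries $l_1,m_1$ are complex, and all the others are nonnegative integers. Put
$$L=l_2+\dots+l_k,\qquad M_b=m_b+\dots+m_n,\qquad M=M_2 .$$
A *table* is a $k\times n$ matrix $A$ with row sums $l_i$ and column sums $m_a$ whose entries other than $A_{11}$ are nonnegative integers. Its $a$-th column is denoted by $A_a$.

The variable $x$ ranges over
$$\mathcal X=\{x\in(\mathbb C^\times)^k:\ x_i/x_j\notin\mathbb R_{>0}\text{ for }i\ne j\},$$
and $z\in\mathbb C^n$ is subject to
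$$\operatorname{Re}(z_{b-1}-z_b)>M_b\max(\operatorname{Re}g,0),\qquad b=2,\dots,n. \tag{1}$$

### The Barnes integral

Let $B$ be a table. List the pairs $(i,a)$ with $i\ge2$, each repeated $B_{ia}$ times, as $(i_1,a_1),\dots,(i_L,a_L)$. Order them first by increasing $a$ and then by increasing $i$. We call $u$ a *particle* in column $a_u$. It carries integration variables $t_u^r$ for $2\le r\le i_u$. We also use the constants
$$t_u^1=z_{a_u}+g\,\#\{v>u:\ a_v=a_u\}.$$

An *edge* is a pair of one of the following two kinds. It has an argument $w$, a parameter $\theta$ and a sign.

- The pair $(t_u^2,z_a)$ has $w=t_u^2-z_a$, $\theta=gm_a$ and sign $\operatorname{sgn}(a-a_u)$.
- The pair $(t_u^r,t_v^{r-1})$, with $r\ge3$, has $w=t_u^r-t_v^{r-1}$, $\theta=g$ and sign $\operatorname{sgn}(v-u)$.

To each edge we attach two factors:

| sign | $\gamma(w)$ | $\rho(w)$ |
|---|---|---|
| $+$ | $\Gamma(w)/\Gamma(1+w-\theta)$ | $w-\theta$ |
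| $0$ | $\Gamma(w)\Gamma(\theta-w)$ | $1$ |
| $-$ | $-\Gamma(\theta-w)/\Gamma(1-w)$ | $w$ |

Put $\Delta(w)=w\,\Gamma(w-g)/\Gamma(w+g+1)$ and $h(w)=(w+g)/w$. Define
$$\Phi_B=\prod_{u}\prod_{r=2}^{i_u}\Big(-\frac{x_{i_u}}{x_{r-1}}\Big)^{t_u^r-t_u^{r-1}}\ \prod_{\text{edges}}\gamma\ \prod_{r\ge2}\prod_{u<v}\Delta(t_u^r-t_v^r),$$
$$W_B=\operatorname{Sym}\Big[\prod_{\text{edges}}\rho\ \prod_{r\ge2}\prod_{u<v}h(t_u^r-t_v^r)\Big].$$
Here $W_B$ is the weight function of the nested Bethe ansatz. It is a polynomial, symmetric in each level. The number of variables of level $r$ is $l_r+\dots+l_k$ for every table. For any two tables we can therefore define
$$I_{AB}=\int_{\operatorname{Re}t=c}\Phi_B\,W_A\ \prod\frac{dt_u^r}{2\pi\mathrm i}.$$
The lines are oriented upwards. The real vector $c$ must be *admissible*: every gamma function in the numerator of $\Phi_B$ has an argument with positive real part on the contour.

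### The Euler integral

Let $b_1\le\dots\le b_M$ be the sequence in which each $b\in\{2,\dots,n\}$ occurs $m_b$ times. The integration variables are $s_u^b$ for $1\le u\le M$ and $2\le b\le b_u$. There are $M_b$ variables of level $b$.

A word $\mathbf j\in\{1,\dots,k\}^M$ *represents* the table $A$ if, for every $i$ and every $b\ge2$, exactly $A_{ib}$ indices $u$ satisfy $(j_u,b_u)=(i,b)$. With $\phi(y,s)=s/(y-s)$, put
$$K=\prod_u\prod_{b=3}^{b_u}\phi(s_u^{b-1},s_u^b),\qquad \omega_A=\operatorname{Sym}\Big[K\prod_u\phi(x_{j_u},s_u^2)\Big].$$
This does not depend on the word representing $A$.

The contour depends on a table $B$. Put
$$p_{ib}=B_{ib}+\dots+B_{in}.$$
For each level $b$, let $\iota(b,u)$ be the nonincreasing function of $u$ that takes each value $i$ exactly $p_{ib}$ times. Write
$$s_u^b=x_{\iota(b,u)}\exp\sigma_u^b .$$
The variable $\sigma_u^b$ runs clockwise along the boundary of the $\varepsilon(b,u)$-neighbourhood of $[0,\infty)$. The radii are small and strictly increasing in the lexicographic order of $(b,u)$. Thus the $s$-variables run over nested loops around the rays $x_i[1,\infty)$.

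Set $\nu_u^b=z_b-z_{b-1}+g\big(M_b-m_{b-1}-1-2(M-u)\big)$ and
$$\Psi_B=\prod_{b,u}e^{\nu_u^b\sigma_u^b}\ \prod_{i,u}\Big(1-\frac{s_u^2}{x_i}\Big)^{gl_i}\ \prod_b\prod_{u<v}\Big(1-\frac{s_v^b}{s_u^b}\Big)^{-2g}\ \prod_{b\ge3}\prod_{u,v}\Big(1-\frac{s_v^b}{s_u^{b-1}}\Big)^{g},$$
$$J_{AB}=\int\Psi_B\,\omega_A\ \prod\frac{d\sigma_u^b}{2\pi\mathrm i}.$$

### The theorem

For a column $d=(d_1,\dots,d_k)$, an integer $p\ge0$ and $y\in\mathbb C$, put
$$\alpha(d)=\prod_{q=1}^{d_2+\dots+d_k}\Gamma\big(g(d_1+q)\big)\ \prod_{j=2}^k\prod_{q=1}^{d_j}\frac{\Gamma(g)^{j-1}}{\Gamma(qg)},\qquad S(p,y)=\prod_{q=1}^p\frac{\Gamma(g)}{\Gamma(qg)\,\Gamma\big(1-g(y+q)\big)}.$$
Define
$$\alpha_B=\prod_{a=1}^n\alpha(B_a),\qquad \beta_B=\prod_{i=1}^k\prod_{b=2}^nS(p_{ib},B_{i,b-1}),$$
$$X(z)=\prod_{a<b}\ \prod_{q=0}^{m_b-1}\frac{\Gamma\big(z_a-z_b+g(m_a-q)\big)}{\Gamma\big(z_a-z_b-g(q+1)\big)},$$
$$Y_B(x)=\prod_{i<j}\Big(1-\frac{x_i}{x_j}\Big)^{-gl_j(l_i+1)}\Big(-\frac{x_i}{x_j}\Big)^{g\sum_{b=2}^np_{i,b-1}\,p_{jb}}.$$

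For $\operatorname{Re}g>0$ we consider two cases, each with its own index set $\mathcal T$.

- **(V)** $\operatorname{Re}\big(g(m_1-L)\big)>0$, and $\mathcal T$ is the set of all tables.
- **(F)** $l_1,m_1\in\mathbb Z_{\ge0}$, and $\mathcal T$ is the set of tables with $A_{11}\ge0$.

**Theorem 1.** *Let $x\in\mathcal X$.*

*(a) Let $\operatorname{Re}g>0$, and assume (1) and either (V) or (F). For all $A,B\in\mathcal T$ both integrals converge absolutely, and*
$$\boxed{\ \beta_B\,I_{AB}=\alpha_B\,X(z)\,Y_B(x)\,J_{AB}.\ } \tag{2}$$

*(b) Let $A,B$ be any tables, with $l_1,A_{11},B_{11}$ varying together with $m_1$. Then $I_{AB}$ extends meromorphically to all values of $(g,gm_1,z)$, the integral $J_{AB}$ converges whenever (1) holds, and (2) persists. For each fixed $g\notin\mathbb Q_{\le0}$, it is an identity of meromorphic functions of $(m_1,z)$.*

## 3. Convergence and continuation

**Lemma 2.** *If an admissible vector exists, then $I_{AB}$ converges absolutely, does not depend on that vector, and is holomorphic in the parameters nearby. An admissible vector exists if $\operatorname{Re}g>0$, $\operatorname{Re}(gB_{11})\ge0$ and $\operatorname{Re}(z_{b-1}-z_b)\ge m_b\operatorname{Re}g$ for all $b\ge2$.*

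*Proof.* By Stirling's formula, $\Delta$ and the factors $\gamma$ of sign $\pm$ grow at most polynomially on vertical lines. The edges of sign $0$ correspond to the differences $t_u^r-t_u^{r-1}$, and these differences form a coordinate system. The factor of such an edge is $O(e^{-\pi|\operatorname{Im}w|})$ up to a power. Since $|\arg(-x_i/x_j)|<\pi$ for $i\ne j$, the integrand decays exponentially, locally uniformly in the parameters. The admissible vectors form an open convex set, so Cauchy's theorem gives independence of $c$.

Under the stated inequalities, both $\operatorname{Re}z_a$ and $\operatorname{Re}(z_a+gm_a)$ are nonincreasing in $a$. Moreover,
$$\operatorname{Re}z_{a_u}\le\operatorname{Re}t_u^1\le\operatorname{Re}(z_{a_u}+gm_{a_u}-g),\qquad \operatorname{Re}(t_u^1-t_v^1)\ge\operatorname{Re}g\quad(u<v).$$
Hence the contour
$$\operatorname{Re}t_u^r=\operatorname{Re}t_u^1+\eta\,\big(r+k(L-u)\big) \tag{3}$$
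is admissible for small $\eta>0$. ∎

**Lemma 3.** *Regard $g$, $\theta_a=gm_a$ and $z_a$ as independent complex parameters, keeping the particles fixed. Let $D_0$ be the set of parameters for which an admissible vector exists. Then $I_{AB}$ extends meromorphically from $D_0$ to all parameters. Its poles lie on hyperplanes that are defined over $\mathbb Q$ and do not meet $D_0$.*

*Proof.* Let $\Gamma(\ell_j)$ be the gamma functions in the numerator. For a vector $\mathbf q$ of nonnegative integers, let $I^{\mathbf q}$ be the integral with $\Gamma(\ell_j+q_j)$ in their place. As in Lemma 2, it is holomorphic on the open convex set $D_{\mathbf q}\supset D_0$ where the inequalities $\operatorname{Re}(\ell_j+q_j)>0$ can be solved for $\operatorname{Re}t$.

Consider the cone of vectors $\mathbf c\ge0$ for which $\Lambda_{\mathbf c}=\sum c_j\ell_j$ is independent of $t$. Choose finitely many nonzero integer generators of it. By the theorem of the alternative for linear inequalities, $D_{\mathbf q}$ is given by the conditions $\operatorname{Re}\Lambda_{\mathbf c}+\mathbf c\cdot\mathbf q>0$ for these generators. On $D_0$ we have
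$$(\Lambda_{\mathbf c}+\mathbf c\cdot\mathbf q)\,I^{\mathbf q}=\sum_jc_j\,I^{\mathbf q+\mathbf e_j}.$$
Each use of this relation increases $\mathbf c\cdot\mathbf q$ by at least $1$ and decreases no other such product. Given a ball meeting $D_0$, finitely many uses therefore express $I^0$ through integrals holomorphic on that ball. The denominators are products of the functions $\Lambda_{\mathbf c}+\mathbf c\cdot\mathbf q$, which have no zeros in $D_0$. ∎

**Lemma 4.** *Under (1), the integrand of $J_{AB}$ decays exponentially in $\sigma$. The integral is independent of the radii and holomorphic in $(g,gm_1,z,x)$.*

*Proof.* Consider a factor $1-s'/s$ of $\Psi_B$. Here $s$ is either some $x_i$ or a variable with a smaller radius than $s'$. The ratio $s'/s$ avoids $[1,\infty)$ and stays away from $1$. So the principal powers are analytic along the contour, $|1-s'/s|\asymp\max(1,|s'/s|)$, and every factor $\phi$ is bounded.

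Up to a constant, $\Psi_B$ is a branch of
$$\prod(s_u^b)^{\lambda_b}\prod(x_i-s_u^2)^{gl_i}\prod_{u<v}(s_u^b-s_v^b)^{-2g}\prod(s_u^{b-1}-s_v^b)^g, \tag{4}$$
where $\lambda_b=z_b-z_{b-1}+g(m_b-m_{b-1}-1)$.

Up to a bounded error, $\log|\Psi_B|$ is thus a function of the numbers $\max(\operatorname{Re}\sigma_u^b,0)$ that is linear on each cone given by an ordering of these numbers. Such cones are spanned by $0$–$1$ vectors. At a nonzero vector with $q_b$ ones in level $b$, the value of the function is
$$\sum_bq_b\operatorname{Re}(z_b-z_{b-1})+\operatorname{Re}g\,\Big(\sum_bq_b^2-\sum_bq_bq_{b+1}\Big).$$
The quadratic form lies between $0$ and $\sum_b q_bM_b$, so this value is negative by (1). This proves locally uniform exponential decay. The other assertions follow from it and from Cauchy's theorem. ∎

## 4. A common difference equation

In Sections 4 and 5 we assume $n\ge2$ and the hypotheses of Theorem 1(a).

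We regard a function on $\mathcal T$ as a function on the set $\mathcal W$ of words representing tables in $\mathcal T$. The table represented by $\mathbf j$ has first column
$$d_i(\mathbf j)=l_i-\#\{u:\ j_u=i\}.$$
Let $\mathbf j^{v\to i}$ be the word $\mathbf j$ with its $v$-th letter replaced by $i$, and put
$$(\Omega_vF)(\mathbf j)=\sum_{i=1}^kd_i(\mathbf j)\,\big(F(\mathbf j)-F(\mathbf j^{v\to i})\big).$$
If $\mathbf j\in\mathcal W$ and $\mathbf j^{v\to i}\notin\mathcal W$, then $d_i(\mathbf j)=0$. Hence $\Omega_v$ acts on functions on $\mathcal W$. Define
$$y_v=z_{b_v}+g\,\#\{u>v:\ b_u=b_v\},\qquad R_v=1+\frac{g\,\Omega_v}{z_1-y_v-g},\qquad R=R_M\cdots R_1 .$$

**Proposition 5.** *For fixed $B$, both $F_A=I_{AB}$ and $F_A=XJ_{AB}$ satisfy*
$$F_A(z+\mathbf e_1)=x^{A_1-B_1}\,(RF)_A(z). \tag{5}$$
*The right side may be evaluated at any word representing $A$.*

This is a form of the first qKZ equation, and on the Euler side of the dynamical equation; compare [TV2, MV].

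### 4.1. The Barnes side

Let $\widetilde W_A$ be the weight function obtained by moving the first column, with its parameters and particles, to the last place.

**Lemma 6.** $\widetilde W=RW$.

*Proof.* We combine the standard three-term relation for weight functions (see [TV4]) with fusion in the sense of [KRS], and prove what we need of both.

*Step 1: unit columns.* Suppose every column has $m_a=1$ and contains at most one particle. Give a column the letter $i_u$ if it contains the particle $u$, and the letter $1$ if it is empty. For two adjacent columns with letters $i,j$ and parameters $y,y'$, write the weight function as $W_{ij}(y,y')$. We claim that
$$(y-y'-g)\,W_{ji}(y',y)=(y-y')\,W_{ij}(y,y')-g\,W_{ji}(y,y'). \tag{6}$$
Equivalently, $W_{ij}+W_{ji}$ and $(W_{ij}-W_{ji})/(y-y'-g)$ are symmetric in $y,y'$. We prove this by induction on $k$.

Particles in other columns contribute factors symmetric in $y,y'$. This settles the case $i=j=1$.

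If exactly one letter is $1$, the two expressions under $\operatorname{Sym}$ differ only in one factor, which is $t-y'-g$ in one and $t-y$ in the other. The sum of these factors is symmetric, and their difference is $y-y'-g$.

Let $i,j\ge2$, and let $t,t'$ be the level-two variables of the two particles. The factors involving levels $\ge3$, symmetrized over those levels, form a weight function for $k-1$. Its unit columns have the level-two variables as parameters. By induction, the sum of the two such functions is symmetric in $t,t'$, and their difference is $t-t'-g$ times a symmetric function. Put $G=(t-y'-g)(t'-y)\,h(t-t')$. All remaining factors are symmetric in $t,t'$ and in $y,y'$. The claim now follows from
$$\operatorname{Sym}_{t,t'}G=2tt'-(t+t')(y+y'+g)+2yy'+g(y+y')+g^2,$$
$$\operatorname{Sym}_{t,t'}\big[(t-t'-g)\,G\big]=\big(g^2-(t-t')^2\big)(y-y'-g).$$

*Step 2: splitting columns.* With $l_1-m_1$ fixed, the assertion of the lemma for all tables is polynomial in $m_1$. Case (F) follows from it by restriction. So we may assume that $m_1$ is a large integer.

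Replace column $a$ by a block of $m_a$ unit columns with parameters $z_a+(m_a-1)g,\dots,z_a+g,z_a$. Place its particles in the block in their given order, at most one in each column. By the table for $\rho$, this multiplies the weight function by
$$\prod_u\Big[(t_u^2-z_a)^{-1}\prod_{q=0}^{m_a-1}(t_u^2-z_a-qg)\Big].$$
This factor is independent of the table and of the order of the columns. We may therefore work with the split functions. By (6) at $y-y'=g$, they are invariant under permutations of the letters inside a block. The columns $2,\dots,n$ have become unit columns with parameters $y_1,\dots,y_M$.

*Step 3: moving the first block.* Let $W^{(v)}$ be the split function in which the first block has been moved past $y_1,\dots,y_v$. It suffices to show that $W^{(v)}=R_vW^{(v-1)}$.

Start from $V_0=W^{(v-1)}$. Move the column $y_v$ to the left, successively past the columns $z_1,z_1+g,\dots$ of the first block. Let $V_q$ be the result after $q$ moves, viewed as a function of the letters of all the columns. Let $\tau_q$ exchange the letters of the columns $y_v$ and $z_1+(q-1)g$. With $\xi=z_1-y_v-g$, relation (6) says that
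$$V_q=V_{q-1}+\frac{g}{\xi+(q-1)g}(1-\tau_q)V_{q-1}.$$
The symmetry of $V_0$ in the letters of the first block gives $\tau_q\tau_{q'}V_0=\tau_{q'}V_0$ for $q'\ne q$. Hence $(1-\tau_q)(1-\tau_{q'})V_0=(1-\tau_q)V_0$. By induction on $q$,
$$V_q=V_0+\frac g\xi\sum_{q'\le q}(1-\tau_{q'})V_0 .$$
The letter $i$ occurs $d_i$ times in the first block. So for $q=m_1$ the right side is $R_vV_0$. ∎

*Proof of (5) for $I$.* Take one term $U$ of the symmetrization defining $W_A$, and the corresponding term $\widetilde U$ of $\widetilde W_A$. Let $T$ add $1$ to $z_1$ and to the variables that this term assigns to the particles in the first column of $A$. We claim that
$$T(\Phi_BU)=x^{A_1-B_1}\,\Phi_B\widetilde U. \tag{7}$$

Only factors joining a shifted variable to an unshifted one need to be considered. For them we use the identities
$$\gamma(w+1)(w+1-\theta)=\pm\,w\,\gamma(w),\qquad \Delta(w+1)h(w+1)=\Delta(w)h(-w),$$
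read in either direction. The minus sign occurs exactly for the edges of $B$ of sign $0$. It cancels the sign produced by the corresponding power of $-x_{i_u}/x_{r-1}$. Apart from these signs, shifting a variable of level $r$ multiplies the powers by $x_r/x_{r-1}$, and shifting $z_1$ multiplies them by $\prod_{i\ge2}(x_1/x_i)^{B_{i1}}$. The total factor is $x^{A_1-B_1}$, which proves (7).

Next we compare contours. The denominators of $h$ cancel against the linear factors of $\Delta$. Let $\Gamma(\ell)$ be a numerator factor of $\Phi_B$ with $T\ell=\ell+1$. Then $\widetilde U$ contains the factor $\pm\ell$, because the shifted variables come last in $\widetilde U$:

- if $\ell=w$, the edge has $\rho=w$ in $\widetilde U$;
- if $\ell=\theta-w$, the edge has $\rho=w-\theta$ in $\widetilde U$;
- if $\ell=t_u^r-t_v^r-g$, then $\widetilde U$ contains $h(t_v^r-t_u^r)$.

So $\Phi_B\widetilde U$ is an entire function times $\prod\Gamma(\ell^+)$. Here $\ell^+=\ell+1$ if $T\ell=\ell+1$, and $\ell^+=\ell$ otherwise. In all cases $\operatorname{Re}\ell^+\ge\max(\operatorname{Re}\ell,\operatorname{Re}T\ell)$.

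It follows that all $\operatorname{Re}\ell^+$ are positive on an admissible contour for $z$, and also on the pullback under $T$ of an admissible contour for $z+\mathbf e_1$. By convexity we can move one contour to the other without meeting a pole. Integrating (7) and summing over $U$ gives
$$I_{AB}(z+\mathbf e_1)=x^{A_1-B_1}\int\Phi_B\widetilde W_A\ \prod\frac{dt}{2\pi\mathrm i}.$$
Lemma 6 now gives (5). ∎

### 4.2. The Euler side

*Proof of (5) for $XJ$.* We integrate by parts, in the manner of Aomoto [A]. Write $\langle f\rangle=\int\Psi_B\operatorname{Sym}f\,\prod d\sigma/(2\pi\mathrm i)$. For $0\le v\le M$ put
$$F^{(v)}(\mathbf j)=\Big\langle K\prod_{u\le v}\big(\phi(x_{j_u},s_u^2)+1\big)\prod_{u>v}\phi(x_{j_u},s_u^2)\Big\rangle .$$
If $\mathbf j$ represents $A$, then $F^{(0)}(\mathbf j)=J_{AB}(z)$. Since $\phi(y,s)/s=(\phi(y,s)+1)/y$, we also have
$$J_{AB}(z+\mathbf e_1)=x^{A_1-B_1}F^{(M)}(\mathbf j).$$
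Finally,
$$\frac{X(z+\mathbf e_1)}{X(z)}=\prod_{v=1}^M\frac{z_1+gm_1-y_v}{z_1-y_v-g}.$$
It therefore suffices to prove
$$(z_1+gm_1-y_v)\,F^{(v)}=(z_1-y_v-g+g\,\Omega_v)\,F^{(v-1)}. \tag{8}$$

Fix $v$ and $\mathbf j$. Let $\chi_u=1$ for $u<v$ and $\chi_u=0$ for $u>v$, and put
$$f=K\prod_{u\ne v}\big(\phi(x_{j_u},s_u^2)+\chi_u\big).$$
Then
$$\langle f\rangle=F^{(v)}(\mathbf j)-F^{(v-1)}(\mathbf j),\qquad \langle f\,\phi(x_i,s_v^2)\rangle=F^{(v-1)}(\mathbf j^{v\to i}).$$

The operator $D=\sum_{b=2}^{b_v}s_v^b\,\partial/\partial s_v^b$ annihilates $f$. By (4), the form $d\log\Psi_B$ is invariant under permutations within levels. By Lemma 4 there are no boundary terms. Integrating each term of the symmetrization by parts, we obtain $\langle f\,D\log\Psi_B\rangle=0$. From (4),
$$D\log\Psi_B=z_{b_v}-z_1+g(m_{b_v}-m_1-1)-g\sum_il_i\,\phi(x_i,s_v^2)+g\sum_{u\ne v}H_u . \tag{9}$$

To describe $H_u$, write $P_b=s_v^b$, $Q_b=s_u^b$, $c=\min(b_u,b_v)$ and $\psi_b=\phi(Q_b,P_b)$. Then
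$$H_u=2\sum_{b=2}^c\psi_b-\sum_{b=3}^c\big(\phi(Q_{b-1},P_b)+\phi(Q_b,P_{b-1})\big)-\Theta,$$
where $\Theta$ and an auxiliary function $r_{c+1}$ are as follows:

| case | $\Theta$ | $r_{c+1}$ |
|---|---|---|
| $b_u>b_v$ (so $\chi_u=0$) | $\phi(Q_{c+1},P_c)$ | $(Q_c-Q_{c+1})/(P_c-Q_{c+1})$ |
| $b_u<b_v$ (so $\chi_u=1$) | $\phi(Q_c,P_{c+1})$ | $(P_c-P_{c+1})/(Q_c-P_{c+1})$ |
| $b_u=b_v$ | $0$ | $1$ |

Put also
$$r_2=\frac{\phi(x_{j_u},P_2)+\chi_u}{\phi(x_{j_u},Q_2)+\chi_u},\qquad r_b=\frac{(P_{b-1}-P_b)(Q_{b-1}-Q_b)}{(P_{b-1}-Q_b)(Q_{b-1}-P_b)}\quad(3\le b\le c).$$
Clearing denominators verifies the identities
$$\begin{aligned}
\psi_2-\phi(x_{j_u},P_2)&=r_2(\psi_2+1-\chi_u),\\
\psi_{b-1}+\psi_b-\phi(Q_{b-1},P_b)-\phi(Q_b,P_{b-1})&=r_b(\psi_{b-1}+\psi_b+1)\qquad(3\le b\le c),\\
\psi_c-\Theta&=r_{c+1}(\psi_c+\chi_u)-\chi_u\delta_{b_u,b_v}.
\end{aligned}$$
Adding them gives
$$H_u=\phi(x_{j_u},P_2)-\chi_u\delta_{b_u,b_v}+\sum_{b=2}^c\big[r_b(\psi_b+1-\chi_u)+r_{b+1}(\psi_b+\chi_u)\big]. \tag{10}$$

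The transposition $P_b\leftrightarrow Q_b$ sends $f$ to $fr_br_{b+1}$, inverts $r_b$ and $r_{b+1}$, and sends $\psi_b$ to $-1-\psi_b$. So it changes the sign of $f$ times the $b$-th bracket in (10). These brackets therefore contribute nothing after symmetrization. Substituting (10) in (9), we get
$$0=(y_v-z_1-gm_1)\langle f\rangle-g\sum_i\big(d_i(\mathbf j)+\delta_{i,j_v}\big)F^{(v-1)}(\mathbf j^{v\to i}).$$
Since $\sum_id_i(\mathbf j)=m_1$, this is (8). ∎

## 5. Asymptotics

Let $\mathcal A(d)$ denote the Barnes integral for the table consisting of the single column $d$. By translation invariance, it does not depend on $z$.

Let $B'$ be $B$ with its first column removed. It is a table of case (F), with row sums $p_i:=p_{i2}=l_i-B_{i1}$. Let $z'=(z_2,\dots,z_n)$, which again satisfies (1), and let $X'$ be the factor $X$ for the columns $2,\dots,n$. Put
$$E_B=g\sum_{i\ne j}B_{i1}\,p_j,\qquad Z_b=\prod_{i<j}\Big(1-\frac{x_i}{x_j}\Big)^{g(p_{ib}B_{j,b-1}+p_{jb}B_{i,b-1})}\Big(-\frac{x_j}{x_i}\Big)^{g\,p_{i,b-1}\,p_{jb}}.$$
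The exponent $E_B$ depends only on the first column $B_1$.

**Lemma 7.** *As $N\to+\infty$, both quantities on the left below tend to $0$ if $A_1\neq B_1$. If $A_1=B_1$, then*
$$N^{-E_B}I_{AB}(z+N\mathbf e_1)\longrightarrow\mathcal A(B_1)\,I_{A'B'}(z'), \tag{11}$$
$$N^{-E_B}(XJ_{AB})(z+N\mathbf e_1)\longrightarrow Z_2\prod_iS(p_i,B_{i1})\cdot(X'J_{A'B'})(z'). \tag{12}$$

*Proof for $I$.* Use the contour (3), and translate by $N$ the variables of the particles in the first column of $B$. The contour then does not depend on $N$. Call an edge *crossing* if exactly one of its ends has been translated, counting $z_1$ as translated.

The function $\Phi_B$ is $\Phi_{B_1}\Phi_{B'}$ times the factors joining the two groups of variables. A crossing edge of sign $\pm$ has $w\sim\pm N$ and $\gamma\sim\pm N^{\theta-1}$. A factor $\Delta$ joining the two groups is asymptotic to $N^{-2g}$. By Stirling's formula, each of these factors divided by its leading term is bounded by a fixed power of $1+|t|$, uniformly for large $N$.

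In a term of $W_A$, each crossing edge contributes $\pm N+O(1)$, with the same sign as above, unless its factor $\rho$ in that term is $1$. The factors $h$ joining the two groups tend to $1$. So the polynomial $W_A$ has degree in $N$ at most the number of crossing edges.

A term attains this degree exactly when the translated integration variables are those it assigns to the first column of $A$. This forces $A_1=B_1$. In that case the leading coefficient is $W_{B_1}W_{A'}$ times the product of the signs, and these signs cancel those of the factors $\gamma$.

With $q_r=\sum_{i\ge r}B_{i1}$ and $q'_r=\sum_{i\ge r}p_i$, the total exponent of $N$ is
$$g\sum_{r=2}^k\big(q_rq'_{r-1}+q'_rq_{r-1}-2q_rq'_r\big)=E_B .$$
Dominated convergence gives the assertion.

*Proof for $XJ$.* We use the loop form of Selberg's integral:
$$p!\int\prod_{u=1}^pe^{-\xi_u}(-\xi_u)^{g\ell-1}\prod_{u<v}(\xi_u-\xi_v)^{-2g}\prod_u\frac{d\xi_u}{2\pi\mathrm i}=S(p,\ell-p). \tag{13}$$
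The loops run clockwise around $[0,\infty)$, and the $u$-th lies inside the $v$-th for $u<v$. For $g<0$ this is the formula recalled in [TV1, §3.2], after rescaling the variables and reversing the loops. Both sides are entire in $(g,g\ell)$, so it holds in general.

The loops of level two are innermost. We may therefore divide their radii by $N$ and put $\sigma_u^2=\xi_u/N$, where $\xi_u$ runs over a fixed loop. The shift of $z_1$ contributes $\prod_ue^{-\xi_u}$. For level-two variables on the ray of $x_i$,
$$1-\frac{s_u^2}{x_i}\sim-\frac{\xi_u}N,\qquad 1-\frac{s_v^2}{s_u^2}\sim\frac{\xi_u-\xi_v}N,\qquad \phi(x_i,s_u^2)\sim-\frac N{\xi_u}.$$
The factors of $\Psi_B$ involving levels $\ge3$ tend to $\Psi_{B'}$. The remaining factors tend to
$$\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)^{gp_il_j}\prod_{i<j}\Big(1-\frac{x_i}{x_j}\Big)^{-2gp_ip_j}=Z_2 .$$
Here we used
$$\log(1-y)=\log(-y)+\log(1-1/y),\qquad y\notin[0,\infty). \tag{14}$$

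The measure contributes $N^{-M}$. A term of $\omega_A$ has order $N^M$ only if it pairs every level-two variable with the point $x_i$ of its own ray. This forces $A_1=B_1$. There are then $\prod_ip_i!$ such permutations of level two, and
$$N^{-M}\omega_A\to\prod_ip_i!\ \prod_u(-\xi_u)^{-1}\,\omega_{A'} .$$

The numbers $\xi_u$ and $\xi_u-\xi_v$ stay away from $0$ and have small imaginary parts. For any such number $\xi$, the quantity $N|1-e^{\xi/N}|$ lies between a positive constant and $|\xi|e^{|\xi|/N}$. The other factors are estimated as in Lemma 4. So for large $N$ the normalized integrand is bounded by a constant times $e^{-\frac12\sum|\xi_u|}\,|\Psi_{B'}|$, and dominated convergence applies.

By (13), the limit is as in (12), apart from the factor $X$. The power of $N$ in $J$ is $-g\sum_ip_i(B_{i1}+1)$. Finally, $X(z+N\mathbf e_1)\sim N^{gM(m_1+1)}X'(z')$, and the two exponents add up to $E_B$. ∎

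## 6. Proof of Theorem 1

We first prove the identity with the one-column integrals left unevaluated.

**Proposition 8.** *Under the hypotheses of Theorem 1(a),*
$$\beta_B\,I_{AB}=\frac{\prod_{a=1}^n\mathcal A(B_a)}{\prod_{b=2}^nZ_b}\ X\,J_{AB}. \tag{15}$$

*Proof.* Each $\beta_B$ is an entire function of $g$ that is nonzero at $g=0$. By continuity we may assume that $\beta_B\ne0$ for all $B\in\mathcal T$. Write (15) as $I_{AB}=c_BXJ_{AB}$.

We work on the product of one connected component of $\mathcal X$ with the convex domain (1). There $X$ is finite and nonzero. We prove by induction on $n$ both (15) and the statement that the $\mathcal T\times\mathcal T$ matrix $J$ has $\det J\not\equiv0$. For $n=1$ we have $J=X=1$, and both statements are immediate.

Let $n\ge2$. The limit matrices $I_\infty$ and $J_\infty$ in (11) and (12) are block diagonal, with blocks indexed by the first column. By induction, $J_\infty$ is invertible on a dense open set, and there
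$$J_\infty^{-1}I_\infty=\operatorname{diag}(c_B).$$
In particular $\det J\not\equiv0$, so $C=(XJ)^{-1}I$ is a meromorphic matrix function.

Take a point where both $J$ and $J_\infty$ are invertible. For large integers $N$, Proposition 5 gives
$$C_{AB}(z+N\mathbf e_1)=x^{N(A_1-B_1)}C_{AB}(z).$$
Lemma 7 then yields
$$N^{E_A-E_B}\,x^{N(A_1-B_1)}\,C_{AB}(z)\longrightarrow c_B\,\delta_{AB}.$$

If $A_1=B_1$, this says that $C_{AB}=c_B\delta_{AB}$. If $A_1\ne B_1$, it forces $C_{AB}=0$ wherever $|x^{A_1-B_1}|>1$. This inequality defines a nonempty open subset of our component of $\mathcal X$, because the moduli $|x_i|$ are unrestricted. Hence $C_{AB}$ vanishes identically. ∎

We now apply Proposition 8 in a case where the Euler integral is one-dimensional. Two columns merge on the Barnes side exactly where the Euler side has a pole. A similar phenomenon for vertex functions is used in [BD].

**Proposition 9.** *If $\operatorname{Re}g>0$ and $\operatorname{Re}(gd_1)\ge0$, then*
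$$\mathcal A(d)=\alpha(d)\prod_{i<j}\Big(1-\frac{x_i}{x_j}\Big)^{-gd_j(d_i+1)}. \tag{16}$$

For $k=2$ this is equivalent to the Barnes–Selberg integral of [TV3]. Related Selberg integrals and series in higher rank are in [TV5, W].

*Proof.* By holomorphy we may assume that $g\notin\mathbb Q$ and $\operatorname{Re}\big(g(d_1-1)\big)>0$. We use induction on $d_2+\dots+d_k$. If this sum is $0$, both sides equal $1$.

Otherwise let $j\ge2$ be the largest index with $d_j>0$, and put $|d|=d_1+\dots+d_k$. The integral $\mathcal A(\mathbf e_j)$ is a product of $j-1$ classical Barnes integrals
$$\frac1{2\pi\mathrm i}\int\Gamma(w)\Gamma(g-w)\,y^w\,dw=\Gamma(g)(1+1/y)^{-g}.$$
Hence
$$\mathcal A(\mathbf e_j)=\Gamma(g)^{j-1}\prod_{i=1}^{j-1}(1-x_i/x_j)^{-g}. \tag{17}$$

Let $B$ be the table with the two columns $d-\mathbf e_j$ and $\mathbf e_j$. It belongs to case (V), and
$$\beta_B=\frac1{\Gamma(1-gd_j)},\qquad Z_2=\prod_{i=1}^{j-1}(1-x_j/x_i)^{gd_i}.$$
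Put $\zeta=z_1-z_2-g$. We let $\zeta\downarrow0$ in (15) with $A=B$.

*The Barnes side.* By Lemma 2, $I_{BB}$ is continuous at $\zeta=0$. At that point $B$ and $d$ have the same sequence $i_u$ and the same constants $t_u^1$, the column $d$ being placed at $z_2$. Put $w=t_u^2-z_2$. Whichever column contains the particle $u$, the product of its factors $\gamma$ for $z_1$ and $z_2$ is
$$\frac{\Gamma(w)\,\Gamma(g|d|-w)}{w-g},$$
and the product of the two corresponding factors $\rho$ is $w-g$. Hence $\Phi_BW_B=\Phi_dW_d$, and $I_{BB}\to\mathcal A(d)$.

*The Euler side.* We have $X=\Gamma(\zeta+g|d|)/\Gamma(\zeta)$ and
$$J_{BB}=\int e^{-(\zeta+g|d|)\sigma}\prod_{i=1}^j\Big(1-\frac{x_je^\sigma}{x_i}\Big)^{gd_i}\frac{e^\sigma}{1-e^\sigma}\,\frac{d\sigma}{2\pi\mathrm i}.$$
As $\operatorname{Re}\sigma\to\infty$ along the upper and lower sides of the loop, the integrand equals
$$-e^{-\zeta\sigma}\,e^{\mp\pi\mathrm igd_j}\prod_{i=1}^{j-1}(-x_j/x_i)^{gd_i}\,\big(1+O(e^{-\operatorname{Re}\sigma})\big).$$
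The upper side is traversed outwards. Since $X\sim\zeta\,\Gamma(g|d|)$, we obtain
$$XJ_{BB}\longrightarrow\Gamma(g|d|)\,\frac{\sin\pi gd_j}{\pi}\prod_{i=1}^{j-1}(-x_j/x_i)^{gd_i}.$$

Combining the two limits with (14), (17) and the reflection formula gives
$$\mathcal A(d)=\mathcal A(d-\mathbf e_j)\ \frac{\Gamma(g)^{j-1}\,\Gamma(g|d|)}{\Gamma(gd_j)}\prod_{i=1}^{j-1}\Big(1-\frac{x_i}{x_j}\Big)^{-g(d_i+1)}.$$
The right side of (16) satisfies the same recursion. ∎

*Proof of Theorem 1.* Convergence follows from Lemmas 2 and 4. Substitute (16) in (15). The gamma factors multiply to $\alpha_B$. For $i<j$, the exponent of $1-x_i/x_j$ is
$$-g\sum_aB_{ja}(B_{ia}+1)-g\sum_{a\ne b}B_{ia}B_{jb}=-g\,l_j(l_i+1).$$
The exponent of $-x_i/x_j$ is $g\sum_bp_{i,b-1}p_{jb}$. These factors multiply to $Y_B$, which proves (a).

For (b), restrict the continuation in Lemma 3 to the subspace where $\theta_a=gm_a$ for $a\ge2$. This subspace meets $D_0$, so it lies in no polar hyperplane. Condition (1) defines a convex domain in the coordinates $(g,gm_1,z)$. Part (a) proves (2) on a nonempty open subset of that domain, so (2) holds on all of it.

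The polar hyperplanes are defined over $\mathbb Q$. One of them can therefore contain a whole slice $g=\text{const}$ only if $g$ is rational. Slices with $g>0$ meet $D_0$, so this requires $g\in\mathbb Q_{\le0}$. The explicit factors in (2) also restrict to every slice with $g\notin\mathbb Q_{\le0}$. ∎

## 7. The case $k=n=2$

In this section $z,\mu,\kappa,a,b$ have their meanings in [TV1], and $\kappa>0$ is irrational. Take
$$g=-1/\kappa,\qquad x=(1,e^\mu),\qquad (z_1,z_2)=(0,z/\kappa),\qquad A_{22}=a,\qquad B_{22}=b.$$

Substitute $t\mapsto\kappa t$ in the Barnes integral of [TV1]. The $l_2!$ terms of the symmetrization in its trigonometric weight function contribute equally, because the rest of the integrand is symmetric. By the reflection formula, the term of the identity permutation gives a constant multiple of $\Phi_BW_A$. The region from which [TV1] continues analytically lies in our $D_0$, so the two continuations agree. This gives
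$$I^{\rm TV}_{a,b}(z,\mu;m_1,m_2,l_1,l_2)=l_2!\,(-2\mathrm i)^{l_2}\,e^{\mu bz_2+(\mu-\pi\mathrm i)g\left[\binom{l_2-b}2+\binom b2\right]}\,I_{AB}.$$
Comparing branches and orientations on the Euler side gives
$$J^{\rm TV}_{a,b}(e^\mu,z;l_1,l_2,m_1,m_2)=(-2\pi\mathrm i)^{m_2}\,e^{\mu\left[bz_2+g(l_2m_2+b^2-b(l_1+l_2))\right]}\,J_{AB}.$$

With these substitutions and the reflection formula, (2) becomes Theorem 1 of [TV1], with one correction to the arXiv text. The factorials $(l_2-b)!\,b!$ in its constant $C_b$ must be replaced by $[l_2-b]!\,[b]!$, where
$$[p]!=\prod_{q=1}^p\frac{\sin(\pi q/\kappa)}{\sin(\pi/\kappa)}.$$
The need for this is already visible for $m_2=0$ and $l_2=2$. There the symmetrization in the trigonometric weight function equals $2\cos(\pi/\kappa)$, not $2$.
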